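# A short proof that the fragment of a random embeddable graph is planar

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDiarmid and Saller proved that, for every function $g$, a uniformly random $n$-vertex graph of Euler genus at most $g(n)$ is with high probability planar outside its largest component. We give a self-contained proof by two double counts, with no case distinction on the genus or on orientability. As a supplement we reprove and sharpen their connectivity theorem: the graph is connected with high probability if and only if $g(n)/n\to\infty$.

## 1. Introduction

Let $g:\mathbb N\to\mathbb N_0$ be arbitrary. Let $\mathcal O$ and $\mathcal N$ be the sets of simple graphs on $[n]=\{1,\dots,n\}$ that embed in an orientable, respectively non-orientable, surface of Euler genus at most $g(n)$. The sphere counts as both, and embeddings need not be cellular. Let $\mathcal A$ be one of
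$$\mathcal O,\qquad \mathcal N,\qquad \mathcal O\cup\mathcal N,\qquad \mathcal O\cap\mathcal N,$$
and let $R_n$ be uniformly distributed on $\mathcal A$. The *fragment* $\mathrm{Frag}(G)$ is $G$ with a largest component removed. "Whp" means with probability tending to $1$ as $n\to\infty$.

The main theorem of McDiarmid and Saller [5, Theorem 1] says that $\mathrm{Frag}(R_n)$ is planar whp, for every $g$ and all four classes. We prove it in a quantitative form.

**Theorem 1.** *For every $g$, each of the four classes, and all integers $n,k\ge1$,*
$$\mathbb P\big(\mathrm{Frag}(R_n)\text{ is non-planar}\big)\le \frac2k+\frac{4^{k^2}}{\sqrt n}.$$
*In particular, taking $k=\lfloor\frac12\sqrt{\log_4 n}\rfloor$, this probability is $O(1/\sqrt{\log n})$, uniformly in $g$.*

**Previous work.** For a fixed surface, planarity of the fragment is due to McDiarmid [4]. A related result with a prescribed number of edges is in [2]. For arbitrary $g$, the only proof I know is that of [5, Section 6], which splits at genus $n\log n$.

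- Above that value it invokes the connectivity theorem of [5], which has two preparatory lemmas of its own.
- Below it, it uses three lemmas: one for orientable surfaces, one for non-orientable surfaces, and a tail bound for pendant non-planar subgraphs.
- It also imports a bound on the expected order of the fragment, and two inequalities from [6] comparing the numbers of graphs of different orders and genera.

**What is new.** We keep two ideas from [5]. One is to join a small component to the rest by a bridge, which goes back to [7, 4]. The other is that removing two non-planar pieces frees a handle.

The new step is to draw over that handle a *path made from the vertices of the two pieces*. This changes neither the vertex set nor the surface, so different classes never need to be compared. Moreover, a graph has only $O(n)$ short paths of vertices of degree at most two, however many edges it has. So large genus needs no separate treatment.

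Sections 2 and 3 contain the whole proof, which assumes only the basic topology of surfaces. Section 4, on connectivity, is a supplement and is not used for Theorem 1.

## 2. Two facts about surfaces

Both facts are forms of the classical additivity of genus [1, 9]. We include a proof. The symbol $\sqcup$ denotes disjoint union.

**Lemma 2.** *Let $S$ be a closed connected surface.*

*(a) If $G$ embeds in $S$, then so does $G$ with an edge added between two components.*

*(b) If $H\sqcup K\sqcup K'$ embeds in $S$ and $K,K'$ are non-planar, then $H$ with a new path added between any vertices $u,v$ (possibly equal) embeds in $S$.*

*Proof.* Suppose $G_1\sqcup G_2$ is embedded in $S$. Cut $S$ along the boundary of a thin neighbourhood of $G_1$ and cap the holes with discs. None of the resulting surfaces meets both graphs. We recover $S$ by adding tubes, so $S$ is the connected sum of these surfaces and possibly some tori and Klein bottles. Grouping the summands gives $S\cong S_1\#S_2$ with $G_i$ embedded in $S_i$.

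For (a), take $G_1$ to be one of the two components. Form the connected sum next to the ends of the new edge, and draw the edge through the neck.

For (b), splitting twice gives $S\cong S_0\#S_1\#S_2$, where $H$ embeds in $S_0$ and neither $S_1$ nor $S_2$ is a sphere. Then $S_1\#S_2$ has Euler genus at least $2$, so it has a torus or a Klein bottle as a summand. Attach that summand to $S_0$ as a handle, possibly twisted, with feet next to $u$ and $v$. Draw the path over it, and add the remaining summand inside a face. ∎

## 3. Proof of Theorem 1

We use only one property of $\mathcal A$: if $G\in\mathcal A$, and a graph $G'$ on $[n]$ embeds in every surface in which $G$ embeds, then $G'\in\mathcal A$.

A *lobe* of $G$ is a set $W$ of at most $k$ vertices such that $G[W]$ is connected and non-planar and exactly one edge of $G$ leaves $W$. Let $X$ be the number of lobes of $R_n$.

**Step 1: add a bridge.** Suppose $G\in\mathcal A$ has a component $K$ with $j\le n/2$ vertices. There are $j(n-j)\ge jn/2$ ways to add an edge from $K$ to the rest. By Lemma 2(a), each gives a graph $G'\in\mathcal A$.

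The graph $G$ is determined by $G'$ and one of its fewer than $n$ bridges. Hence
$$\mathbb P\big(R_n\text{ has a component of order in }(k,n/2]\big)\le\frac{n}{kn/2}=\frac2k. \tag{1}$$

If instead $K$ is non-planar and $j\le k$, then $V(K)$ is a lobe of $G'$, and $G'$ together with this lobe determines $G$. Each such $G$ gives at least $n$ pairs consisting of a graph and a lobe, and there are $|\mathcal A|\,\mathbb EX$ such pairs in all. Since every component of the fragment has at most $n/2$ vertices,
$$\mathbb P\big(\mathrm{Frag}(R_n)\text{ is non-planar}\big)\le\frac2k+\frac{\mathbb EX}{n}. \tag{2}$$

**Step 2: turn two lobes into a path.** We show that
$$\mathbb E[X^2]\le 16^{k^2}n. \tag{3}$$
We may assume $k\ge5$, since otherwise $X=0$.

Let $W,W'$ be lobes of $G\in\mathcal A$, possibly equal, and put $U=W\cup W'$. At most two edges leave $U$. If two do, then $W$ and $W'$ are disjoint. Indeed, if they meet, then either $W'\subseteq W$ or the connected graph $G[W']$ contains the edge leaving $W$. In both cases at most one edge leaves $U$.

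Form $G'$ by replacing $G[U]$ with a path through all of $U$, chosen so that the edges leaving $U$ start at distinct ends of the path. Then $G'\in\mathcal A$:

- If at most one edge leaves $U$, draw the path in a face of $G-U$.
- If two do, then $G$ contains $(G-U)\sqcup G[W]\sqcup G[W']$, and Lemma 2(b) applies.

Call a path a *thread* if all its vertices have degree at most $2$ in the whole graph. A graph on $[n]$ has at most $2tn$ threads with at most $t$ vertices: choose a first vertex, a direction and a length.

The set $U$ spans a thread of $G'$, so given $G'$ there are at most $4kn$ choices for $U$. There are then at most $2^{\binom{2k}2}$ choices for $G[U]$, which determines $G$, and at most $2^{4k}$ choices for $(W,W')$. There are $|\mathcal A|\,\mathbb E[X^2]$ triples $(G,W,W')$, so
$$\mathbb E[X^2]\le 4kn\cdot 2^{\binom{2k}2+4k}\le16^{k^2}n .$$

This proves (3). By Cauchy–Schwarz, $\mathbb EX\le4^{k^2}\sqrt n$, and (2) gives Theorem 1. ∎

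**Remark (hereditary classes).** The same bound holds for the hereditary part of $\mathcal A$, in which every induced subgraph $G[Y]$ must satisfy the embedding condition with genus bound $g(|Y|)$. In [5, Section 8], planarity of the fragment in this class is proved only for $g=o(n)$.

It suffices to check that, in both steps, $G'[Y]$ embeds wherever $G[Y]$ does. In Step 1 this follows from Lemma 2(a). In Step 2, Lemma 2(b) applies if $U\subseteq Y$ and two edges of $G[Y]$ leave $U$. Otherwise $G'[Y]$ consists of $G[Y\setminus U]$ and some paths, each attached by at most one edge.

## 4. Supplement: connectivity

Let $p_j$ be the number of planar graphs on $[j]$, with $p_0=1$. Let $\rho$ be the radius of convergence of $P(x)=\sum_j p_jx^j/j!$. Then $p^*=1/P(\rho)\approx0.963$ is the limiting probability that a random planar graph is connected [3]. Write $q_n=\mathbb P(R_n\text{ is connected})$.

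**Theorem 3.**

*(i) If $g(n)/n\to\infty$, then $q_n\to1$.*

*(ii) There is $\delta>0$ such that $q_n\le1-\delta$ whenever $n\ge3$ and $g(n)\le n/4$.*

*(iii) Let $\mathcal A$ be $\mathcal O$, $\mathcal N$ or $\mathcal O\cup\mathcal N$. For every $C>0$ there is $\delta>0$ such that $q_n\le1-\delta$ whenever $n\ge3$ and $g(n)\le Cn$.*

*(iv) If $g(n)=o(n/\log^3n)$, then $\limsup q_n\le p^*$.*

Parts (i) and (iv) are Theorem 2(c) and 2(a) of [5]. Theorem 2(b) there gives $\liminf q_n<1$ for non-decreasing $g=O(n/\log n)$. Part (ii) strengthens this, and proves the conjecture in [5, Section 7] that $q_n$ stays bounded away from $1$ when $g=O(n/\log n)$.

By (i) and (iii), in the first three classes $R_n$ is connected whp exactly when $g(n)/n\to\infty$. I do not prove (iii) for $\mathcal O\cap\mathcal N$.

Put $h=g(n)$. By Euler's formula, an $m$-vertex graph of Euler genus at most $h$ has at most $3(m+h)$ edges, and at most $2(m+h)$ if it is bipartite [8]. We write $N[v]$ for the closed neighbourhood of $v$.

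**Proof of (i).** Fix $k$, and let $s=\min\{\lfloor h/2\rfloor,\binom{n-k}2\}$, so that $s/n\to\infty$. Suppose $G\in\mathcal A$ has a component $K$ of order at most $k$, and let $H=G-V(K)$.

If $H$ has fewer than $s$ edges, extend it to a graph $H^+$ on the same vertices with exactly $s$ edges. Otherwise put $H^+=H$. In either case $H^+$ embeds in the required surfaces, since in the first case each edge can have its own handle.

For each edge $uv$ of $H^+$, add to $H$ a $u$–$v$ path with interior vertex set $V(K)$. The path can be drawn alongside $uv$, so we get at least $s$ graphs in $\mathcal A$. We recover $G$ by choosing a thread and the graph $K$ on its vertices. Together with (1), this gives
$$1-q_n\le \frac2k+\frac{2kn\,2^{\binom k2}}{s}.$$
Let $n\to\infty$ and then $k\to\infty$. ∎

For (ii) and (iii), we modify each connected $G\in\mathcal A$ in at least $cn$ ways, each giving a graph $G'\in\mathcal A$ with exactly one isolated vertex. We show that each $G'$ arises at most $Mn$ times, where $c$ and $M$ are positive constants. Then $cq_n\le M(1-q_n)$, as required.

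**Proof of (ii).** We use a standard light-edge argument, in the style of Kotzig. Every graph in $\mathcal A$ has fewer than $4n$ edges. Call a vertex of $G$ *big* if its degree exceeds $80$. Fewer than $n/10$ vertices are big.

Let $z$ be the number of non-big vertices of degree at least $3$ whose neighbours are all big. The bipartite bound gives $3z\le2(z+n/10+h)$, so $z\le7n/10$. Hence at least $n/5$ non-big vertices $v$ have degree at most $2$ or have a non-big neighbour.

Contract such a $v$ into a neighbour $w$, chosen non-big if $d(v)\ge3$. Discard repeated edges and restore $v$ as an isolated vertex. The resulting graph $G'$ is in $\mathcal A$, and $v$ is its only isolated vertex.

If $d(v)\le2$, then $G$ and $G'$ differ only inside $\{v,x,y\}$ for some edge $xy$ of $G'$. Otherwise they differ only inside $\{v\}\cup N_{G'}[w]$, which has at most $162$ vertices. Given $G'$, there are fewer than $5n$ choices of such a set, and boundedly many graphs on each. So $G'$ arises $O(n)$ times. ∎

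**Proof of (iii).** Let $G$ have $e\le3(1+C)n$ edges, and embed it in a surface allowed by $\mathcal A$. A thin neighbourhood of a spanning tree is a disc whose boundary crosses $G$ at most $2e$ times.

From each vertex draw a short spoke to this boundary, otherwise avoiding $G$ and the other spokes. Let $v^+$ be the vertex whose spoke follows that of $v$ around the disc. These two spokes and the boundary arc between them form a simple curve $\gamma_v$ from $v$ to $v^+$. If $\gamma_v$ crosses edges $x_v$ times, then
$$\sum_v\big(d(v)+d(v^+)+2x_v\big)\le8e\le24(1+C)n .$$
So for at least $n/2$ vertices $v$, the summand is at most $D=\lceil48(1+C)\rceil$.

For such a $v$, put a new vertex at each crossing of $\gamma_v$ and add $\gamma_v$ to the drawing as a path. Contract this path to a single vertex named $v$. Discard loops and repeated edges, and restore $v^+$ as an isolated vertex. The resulting graph $G'$ embeds in the same surface, so it is in $\mathcal A$. Its only isolated vertex is $v^+$, and $v$ has degree at most $D$.

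Every edge that was added or removed lies inside $\{v^+\}\cup N_{G'}[v]$. We recover $G$ by choosing $v$ and the graph on this set, so $G'$ arises at most $n\,2^{\binom{D+2}2}$ times. ∎

**Proof of (iv).** This part alone uses enumeration results, as does its proof in [5]. Each of the following numbers equals $n!\,\rho^{-n}e^{o(n)}$:

- the number of connected planar graphs on $[n]$, by [3];
- the number of graphs on $[n]$ of Euler genus at most $f(n)$, for any $f(n)=o(n/\log^3n)$, by [6, Theorem 1(a)].

Let $c_m$ count the connected graphs on $[m]$ that satisfy the embedding condition of $\mathcal A$ with the same bound $h=g(n)$. Taking $f(m)=\max_{j\le2m}g(j)$ shows that $c_m/m!=\rho^{-m}e^{o(n)}$, uniformly for $n/2\le m\le2n$.

Put $r_m=mc_{m-1}/c_m$, and let $L$ be the number of leaves of a uniformly random graph counted by $c_m$. Deleting one leaf or two leaves gives, for $m\ge4$,
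$$\ell_m:=\mathbb EL=(m-1)r_m,\qquad \mathbb E[L(L-1)]=(m-2)^2r_mr_{m-1}\le\ell_m\ell_{m-1}.$$
Since $\ell_m^2\le\mathbb E[L^2]$, we get $\ell_m\le\ell_{m-1}+1$. Hence $r_{m+i}\le r_m+i/m$ for $i\ge1$.

Fix $j\ge0$ and $0<\varepsilon<1$, and put $m=n-j$ and $t=\lfloor\varepsilon m\rfloor$. Then
$$(r_m+\varepsilon)^t\ge r_{m+1}\cdots r_{m+t}=\frac{c_m/m!}{c_{m+t}/(m+t)!}=\rho^te^{o(n)}.$$
As $\varepsilon$ is arbitrary, $\liminf_n r_{n-j}\ge\rho$.

Now fix $J$, and count the graphs consisting of a component of order $n-j$ and a planar graph of order $j\le J$. For $n>2J$,
$$\frac1{q_n}=\frac{|\mathcal A|}{c_n}\ge\sum_{j=0}^J\binom nj\frac{p_jc_{n-j}}{c_n}=\sum_{j=0}^J\frac{p_j}{j!}\,r_n\cdots r_{n-j+1}.$$
Letting $n\to\infty$ and then $J\to\infty$ gives $\liminf 1/q_n\ge P(\rho)=1/p^*$. ∎
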